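\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\mathfrak r}

\begin{document}
\title{\bf\large Sharp Finite Sample Bounds and Minimax Regression Rates for High-Dimensional Functional/Scalar Time Series}
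\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Guo and Qiao developed concentration bounds for high-dimensional sub-Gaussian functional linear processes and used them to analyse sparse functional regressions. We replace their main bounds by optimal ones, under weaker assumptions. Sample cross-(auto)covariance operators concentrate, in Hilbert--Schmidt and operator norm, at a rate governed by the square root of the smaller marginal stability measure. No cross-spectral measure is needed. When the eigenvalues decay like $l^{-\alpha}$, the factor $l^{\alpha+1}$ in the bound for the $l$-th estimated principal component score becomes $l$, and the sample size needed for $M$ components falls from order $M^{4\alpha+2}$ to $M^2$. For sparse additive functional linear regression we determine the minimax rate in functional $\ell_1$ loss, including its dependence on sample size, dimension, sparsity, serial dependence and collinearity. An estimator based on convex programming attains this rate whenever consistent estimation is possible.
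\end{abstract}

\section{Introduction}
A high-dimensional functional time series records a vector of curves
$$X_t(u)=\big(X_{t1}(u),\dots,X_{tp}(u)\big)^{T},\qquad u\in\mathcal U,$$
at times $t=1,\dots,n$, where $p$ may be much larger than $n$. Most methods for such data first reduce each curve by functional principal component analysis (FPCA) and then fit a sparse model to the scores. Their analysis has three layers: concentration of sample covariances, deviation bounds for the estimated scores, and error bounds for the fitted model. \citet{FGQ}, referred to below as FGQ, supplied all three for sub-Gaussian functional linear processes, building on the Gaussian theory of \citet{GQ}.

Their two applications are instances of the additive model
\begin{equation}\label{model}
Y_t=\sum_{j=1}^p\beta_j^*X_{tj}+\sum_{k=1}^dZ_{tk}\gamma_k+\epsilon_t,\qquad t=1,\dots,n,
\end{equation}
in which at most $s$ coefficients are nonzero. For a scalar response, $\beta_j^*X_{tj}=\int X_{tj}(u)\beta_j(u)du$, and (\ref{model}) is partially functional linear regression. For a functional response, $\beta_j^*X_{tj}=\int X_{tj}(u)\beta_j(u,\cdot)du$. Functional linear lagged regression arises when lagged curves are listed among the covariates.

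Let $\alpha$ describe the spacing of the eigenvalues and $\kappa$ the smoothness of the $\beta_j$. Let $\cM$ bound the marginal stability measures, and let $\mu$ be the smallest eigenvalue of the correlation operator of the covariates. For $d=0$, $q$ retained components and $\kappa>\alpha/2+1$, the main convergence results of FGQ (Theorems 4 and 5) give
\begin{equation}\label{old}
\|\wh\beta-\beta\|_1\lesssim\frac{s^2\cM}{\mu}\Big\{q^{3\alpha/2+2}\sqrt{\frac{\log(pq)}n}+q^{\alpha/2+1-\kappa}\Big\}.
\end{equation}
Even for one covariate and independent data, this is much slower than the optimal rate of \citet{HH}. We ask for the optimal bound at each of the three layers, and obtain the following answers.

\begin{itemize}
\item Theorem~\ref{th1} is a dimension-free concentration inequality for sample cross-(auto)covariance operators at any lag. Its leading term contains the square root of the smaller marginal stability measure, where FGQ have the sum of two marginal measures and a cross-spectral measure. Proposition~\ref{pr1} shows that this dependence is exact.

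\item Theorem~\ref{th2} bounds the error of estimated FPC scores and their cross-covariances. By Proposition~\ref{pr2}, no estimator achieves a better rate or needs a smaller sample size.

\item Our main results, Theorems~\ref{th3} and \ref{th4}, show that the minimax rate in (\ref{model}) is $s\,r_N\{\log(ep)\}$, where
\begin{equation}\label{rate}
r_N(x)=N^{-\frac{2\kappa-1}{2\alpha+4\kappa}}\vee\Big(\frac xN\Big)^{\frac{2\kappa-1}{2\alpha+4\kappa-2}},\qquad N=\frac{\mu n}{\cM}.
\end{equation}
It is attained as soon as it is below a small constant, under assumptions implied by those of FGQ. For example, take $\alpha=\kappa=3$, fixed $\cM$ and $\mu$, and $\log p\le n^{1/9}$. Then (\ref{old}) is at best $s^2(\log p/n)^{1/28}$, whereas the minimax rate is $sn^{-5/18}$.
\end{itemize}

{\bf Literature review}. Spectral stability measures for high-dimensional time series go back to \citet{BM}. \citet{CCQY} use the functional version for error-contaminated curves, with eigenfunction bounds that also carry the factors $l^{\alpha+1}$ and $\cM$. \citet{LQWD} cover nonlinear processes with polynomial moments, which we do not treat, using a different dependence measure. Sharp operator norm bounds for independent data are due to \citet{KL} and, for cross-covariances, to \citet{CS}. \citet{HL} bound the expected error of autocovariance matrices. Our proof of Theorem~\ref{th1} combines decoupling, as in \citet{RV} and \citet{CY}, with the variational argument of \citet{Zh}. Theorem~\ref{th2} uses the relative perturbation method of \citet{JW} and \citet{Wa}.

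For one functional covariate and independent data, the first term of (\ref{rate}) is the rate of \citet{HH} and, with a functional response, of \citet{IK}. For many covariates and independent data, \citet{Ro} proves oracle inequalities for the group lasso. \citet{GLH} prove selection consistency under an irrepresentable condition, and an optimal prediction rate after selection. A split into a nonparametric term and a selection term is familiar from sparse additive models \citep{RWY}. We know of no earlier minimax rate for the coefficient functions in high dimensions, even for independent data. Our estimator adapts the decorrelation step of \citet{ZZ} and \citet{JM}, followed by a block Dantzig selector \citep{CT,CCQY} that we analyse in the manner of \citet{Lo}. A new ingredient is the spectral truncation in Lemma~\ref{lm5}, which lets us decorrelate using only marginal stability measures.

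{\bf Outline}. Section~\ref{sec2} treats sample covariances and FPCA. Section~\ref{sec3} presents the regression estimator, its error bound and the matching lower bound. Section~\ref{sec4} says what remains open. The proofs are in the appendices.

{\bf Notation}. Hilbert spaces are real and separable. We write $\|\cdot\|$ for the norm of a vector or the operator norm, $\|\cdot\|_\cS$ for the Hilbert--Schmidt norm, $*$ for the adjoint, and $A\preceq B$ if $B-A$ is positive semidefinite. We put $\|\beta\|_1=\sum_{j\le p}\|\beta_j\|_\cS$. The positive constants $c,C,C_1,\dots$ may depend on the fixed quantities $K,\omega_0,c_0,D,R,\alpha,\alpha_0,\kappa$ introduced below, and on nothing else. In particular they do not depend on $n,p,d,s,q,\cM$ or $\mu$.

\section{Finite sample theory}\label{sec2}
\subsection{Sub-Gaussian linear processes and their stability}
Fix a Hilbert space $\mathbb G$ and $K\ge1$. The innovations are independent families $\varepsilon_t=\{\varepsilon_t(a):a\in\mathbb G\}$, $t\in\mathbb Z$, of centered random variables. They are linear in $a$ and satisfy
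$$\E\,\varepsilon_t(a)\varepsilon_t(b)=\la a,b\ra,\qquad \E\,e^{\varepsilon_t(a)}\le e^{K^2\|a\|^2/2}.$$

\begin{definition}
A scalar process is linear if $u_t=\sum_{l\in\mathbb Z}\varepsilon_{t-l}(a_l)$ with $\sum_l\|a_l\|^2<\infty$. A Hilbert space valued process with $\E\|U_t\|^2<\infty$ is a sub-Gaussian linear process if $\la\phi,U_t\ra$ is linear for every $\phi$. Processes that appear together use the same innovations.
\end{definition}

The processes of FGQ are of this kind: take $\mathbb G$ to be the completion of their innovation space under the covariance inner product. So is, in law, every centered stationary Gaussian process with a spectral density. We require neither absolutely summable coefficients nor independent Karhunen--Lo\`eve coefficients of $\varepsilon_t$. The latter independence is used in the proof of Lemma 5 of FGQ.

For a scalar linear process put $\wh a(\theta)=\sum_la_le^{-il\theta}$ and $F_u(\theta)=\|\wh a(\theta)\|^2$, which is $2\pi$ times the spectral density. For $z\in\R^n$, Parseval's identity and independence give
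\begin{equation}\label{basic}
\var\Big(\sum_tz_tu_t\Big)\le\|z\|^2\operatorname{ess\,sup}F_u,\qquad
\E\exp\Big(\sum_tz_tu_t\Big)\le\exp\Big\{\frac{K^2}2\var\Big(\sum_tz_tu_t\Big)\Big\}.
\end{equation}

\begin{definition}
Let $S$ be a positive trace class operator and $\cM\ge1$. The pair $(S,\cM)$ is an envelope of $\{U_t\}$ if, for every $\phi$,
$$\var\la\phi,U_t\ra\le\la\phi,S\phi\ra,\qquad F_{\la\phi,U\ra}\le\cM\la\phi,S\phi\ra\quad\text{a.e.}$$
\end{definition}

When $S$ is the covariance operator, the smallest admissible $\cM$ is the functional stability measure of \citet{GQ}. As in FGQ, $\cM_k^X$ denotes the largest stability measure of a subvector of $X_t$ with $k$ components.

\subsection{Concentration bounds on sample cross-(auto)covariance operators}
For $0\le h<n$, let $\Sigma_h^{U,V}=\E(U_t\otimes V_{t+h})$ and $\wh\Sigma_h^{U,V}=(n-h)^{-1}\sum_{t=1}^{n-h}U_t\otimes V_{t+h}$.

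\begin{theorem}\label{th1}
Let $\{U_t\}$ and $\{V_t\}$ be sub-Gaussian linear processes with envelopes $(S_U,\cM_U)$ and $(S_V,\cM_V)$. Put $\Delta=\wh\Sigma_h^{U,V}-\Sigma_h^{U,V}$ and
$$b_n(y)=\sqrt{\frac{(\cM_U\wedge\cM_V)\,y}{n-h}}+\frac{\sqrt{\cM_U\cM_V}\;y}{n-h}.$$
There is an absolute constant $C$ such that, for $x\ge1$, each of the following holds with probability at least $1-e^{-x}$.
\begin{enumerate}[(i)]
\item $\|\Delta\|_\cS\le CK^2\sqrt{\tr S_U\,\tr S_V}\;b_n(x)$.
\item $\|\Delta\|\le CK^2\sigma_U\sigma_V\,b_n(\rk+x)$, for any fixed numbers with $\|S_U\|\le\sigma_U^2$, $\|S_V\|\le\sigma_V^2$, $\tr S_U\le\rk\sigma_U^2$ and $\tr S_V\le\rk\sigma_V^2$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
(a) Apply (i) to $\la\Phi_1,X_t\ra$ and $\la\Phi_2,Y_t\ra$, where $\Phi_i$ has $k_i$ nonzero components and the variances are $\sigma_1^2,\sigma_2^2$. The deviation is at most $C\sigma_1\sigma_2b_n(x)$, with $\cM_U=\cM_{k_1}^X$ and $\cM_V=\cM_{k_2}^Y$. Theorem 1 of FGQ gives, for fixed $h$,
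$$C(\sigma_1^2+\sigma_2^2)\big(\cM_{k_1}^X+\cM_{k_2}^Y+\cM_{k_1,k_2}^{X,Y}\big)\big(\sqrt{x/n}+x/n\big),$$
where $\cM^{X,Y}_{k_1,k_2}$ is their cross-spectral measure.

(b) Suppose that the $p$ components of $X_t$ and the $d$ components of $Y_t$ have bounded second moments, and that $n-h\ge(\cM_1^X\vee\cM_1^Y)\log(epd)$. A union bound gives, with probability at least $1-(epd)^{-1}$,
$$\max_{j,k}\|\wh\Sigma_{h,jk}^{X,Y}-\Sigma_{h,jk}^{X,Y}\|_\cS\le C\sqrt{\frac{(\cM_1^X\wedge\cM_1^Y)\log(epd)}{n-h}}.$$
This sharpens Theorem 2 of FGQ.

(c) Put $a_U=(\cM_U\vee\cM_V)(\tr S_U/\|S_U\|+x)/(n-h)$, and define $a_V$ likewise. With probability at least $1-2e^{-x}$,
$$\|\Delta\|\le CK^2\|S_U\|^{1/2}\|S_V\|^{1/2}\big(\sqrt{a_U+a_V}+\sqrt{a_Ua_V}\big).$$
For $a_U+a_V\le1$ this is (ii). Otherwise, bound $\|\wh\Sigma_h^{U,V}\|$ by the geometric mean of the norms of the two marginal sample covariances, and apply (ii) to each. For independent observations this is the bound of \citet{CS}.
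\end{remark}

\begin{proposition}\label{pr1}
For all integers $1\le\cM_U\le\cM_V\le n$, there are scalar Gaussian processes with unit variance and these stability measures such that, for $h=0$ and all $x\ge1$, $P\{|\Delta|\ge b_n(x)\}\ge ce^{-Cx}$.
\end{proposition}

\subsection{Rates under an FPCA framework}
Let $\Sigma_j$ be the covariance operator of $X_{tj}$, with eigenpairs $(\omega_{jl},\psi_{jl})$ in decreasing order. Let $(\wh\omega_{jl},\wh\psi_{jl})$ be those of $\wh\Sigma_j=n^{-1}\sum_tX_{tj}\otimes X_{tj}$, with $\la\wh\psi_{jl},\psi_{jl}\ra\ge0$. The true and estimated scores are $\zeta_{tjl}=\la X_{tj},\psi_{jl}\ra$ and $\wh\zeta_{tjl}=\la X_{tj},\wh\psi_{jl}\ra$. Fix $\alpha>1$ and $\alpha_0\in[1,\alpha]$.

\begin{condition}\label{c1}
$\sum_{k\ge l}\omega_{jk}\le\omega_0l^{1-\alpha_0}$ for all $j\le p$ and $l\ge1$.
\end{condition}
\begin{condition}\label{c2}
$\omega_{jl}-\omega_{j(l+1)}\ge c_0l^{-\alpha-1}$ for all $j\le p$ and $l\ge1$.
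\end{condition}

Condition~\ref{c2} is Condition 5 of FGQ. With $\alpha_0=1$, Condition~\ref{c1} says only that the traces are bounded, which their assumptions imply. If $\omega_{jl}\asymp l^{-\alpha}$, it holds with $\alpha_0=\alpha$. Put $\nu=1+\alpha-\alpha_0\in[1,\alpha]$.

For a second process $Y_t$ with $d$ functional components, denote the eigenvalues by $\omega_{km}^Y$ and the scores by $\xi_{tkm}$ and $\wh\xi_{tkm}$. Define
$$\sigma_{h,jklm}=\cov(\zeta_{tjl},\xi_{(t+h)km}),\qquad \wh\sigma_{h,jklm}=\frac1{n-h}\sum_{t=1}^{n-h}\wh\zeta_{tjl}\wh\xi_{(t+h)km}.$$

\begin{theorem}\label{th2}
Let $\{X_t\}$ and $\{Y_t\}$ be sub-Gaussian linear processes satisfying Conditions~\ref{c1} and \ref{c2}, with values $\nu_1$ and $\nu_2$ of $\nu$, and let $\cM_1^X\vee\cM_1^Y\le\cM$. Let $0\le h\le n/2$ and $x\ge\log(epdM_1M_2)$. Suppose that $n\ge C\cM x(M_1^{2\nu_1}\vee M_2^{2\nu_2})$. Then with probability at least $1-e^{-x}$, for all $j\le p$, $k\le d$, $l\le M_1$ and $m\le M_2$,
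\begin{align}
\|\wh\psi_{jl}-\psi_{jl}\|+\Big\{\frac1{n\omega_{jl}}\sum_{t=1}^n(\wh\zeta_{tjl}-\zeta_{tjl})^2\Big\}^{1/2}&\le Cl^{\nu_1}\sqrt{\frac{\cM x}n},\label{score}\\
\frac{|\wh\sigma_{h,jklm}-\sigma_{h,jklm}|}{(\omega_{jl}\omega_{km}^Y)^{1/2}}&\le C(l^{\nu_1}\vee m^{\nu_2})\sqrt{\frac{\cM x}n}.\label{cross}
\end{align}
\end{theorem}

\begin{remark}\rm
Take common exponents and $M_1=M_2=M$. Theorem 3 of FGQ has the factor $(l\vee m)^{\alpha+1}\cM$ and requires $n\gtrsim\cM^2xM^{4\alpha+2}$. Under their assumptions alone, Theorem~\ref{th2} has $(l\vee m)^{\alpha}\sqrt\cM$ and requires $n\gtrsim\cM xM^{2\alpha}$. If $\omega_{jl}\asymp l^{-\alpha}$, it has $(l\vee m)\sqrt\cM$ and requires $n\gtrsim\cM xM^2$.
\end{remark}

The next result shows that both the rate and the sample size requirement are optimal, for every pair $(\alpha,\alpha_0)$, when $x\asymp\log p$.

\begin{proposition}\label{pr2}
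Let $d=p\ge4$, $l\ge1$ and $1\le\cM\le n$, and let $c_0$ be small enough in terms of $\alpha$ and $\omega_0$. For any estimators $\wh\vartheta_j$ of $\vartheta_j=|\sigma_{0,jjl1}|/(\omega_{jl}\omega_{j1}^Y)^{1/2}$, there is a Gaussian process $(X_t,Y_t)$ satisfying Conditions~\ref{c1} and \ref{c2}, with stability measure at most $2\cM$, for which
$$P\Big[\max_j|\wh\vartheta_j-\vartheta_j|\ge c\min\Big\{1,\;l^\nu\sqrt{\cM\log p/n}\Big\}\Big]\ge\frac14.$$
\end{proposition}

\section{High-dimensional additive functional linear regression}\label{sec3}
Let the response in (\ref{model}) take values in a Hilbert space $\mathbb Y$, such as $\R$ or $L_2(\mathcal V)$. To treat all covariates together, put $\bar p=p+d$, $X_{t(p+k)}=Z_{tk}$ and $\beta_{p+k}=\gamma_k$. Then $X_{tj}$ lies in a space $\mathbb H_j$, equal to $\R$ for $j>p$, and $\beta_j:\mathbb Y\to\mathbb H_j$ is a Hilbert--Schmidt operator. Define $\bX_j:\mathbb H_j\to\R^n$ by $\bX_jv=(\la X_{tj},v\ra)_{t\le n}$, and define $\bY,\bE:\mathbb Y\to\R^n$ in the same way from $Y_t$ and $\epsilon_t$. The model becomes
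$$\bY=\sum_{j=1}^{\bar p}\bX_j\beta_j+\bE.$$
For the lagged model with $L$ lags, replace $p$ by $(L+1)p$ and $n$ by $n-L$. This does not change the marginal stability measures.

\subsection{Estimation procedure}
FGQ apply a group lasso to the truncated scores. Their bound adds up the truncation errors of all active covariates, which costs a factor $s$. We avoid this loss by decorrelating each covariate from all the others, including their discarded components. The procedure has three steps. Its tuning parameters are an integer $q\ge1$, a level $x\ge\log(e\bar p)$, the bound $\cM$, and $\lambda_1,\lambda_2>0$.

First, for $j\le p$, let $\wh P_j$ project onto $\wh\psi_{j1},\dots,\wh\psi_{jq}$, and put $W_j=I+q^{\alpha_0}\wh\Sigma_j$. For $j>p$, put $\wh P_j=1$ and $W_j=w^2$, where $w^2=q^\alpha(q+x)/x$. Set $\wt\bX_j=\bX_jW_j^{-1/2}$.

Second, for each $j$, let $A_j$ be the operator from $\R^n$ to the range of $\wh P_j$ that has the smallest Hilbert--Schmidt norm subject to
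\begin{equation}\label{inst}
\sqrt\cM\big(\|A_j\|_\cS+\sqrt x\|A_j\|\big)\le\lambda_1,\qquad
\max_{k\ne j}\|A_j\wt\bX_k\|\le\lambda_1,\qquad
\|A_j\wt\bX_j-\wh P_j\|\le\frac14.
\end{equation}
This step does not use the responses.

Third, let $\wt\theta$ minimize $\sum_j\|\theta_j\|_\cS$ over operators with $\theta_j=\wh P_j\theta_j$, subject to
\begin{equation}\label{dantzig}
\max_j\Big\|A_j\Big(\bY-\sum_k\wt\bX_k\theta_k\Big)\Big\|_\cS\le\lambda_2.
\end{equation}
Set $\wh\beta_j=W_j^{-1/2}\wt\theta_j$ if $\|\wt\theta_j\|_\cS>4\lambda_2$, and $\wh\beta_j=0$ otherwise. Write $\wh\gamma_k=\wh\beta_{p+k}$.

Both programs are convex. They are finite-dimensional, because only the spans of the observations matter. If either is infeasible, we set $\wh\beta=0$.

\subsection{Theoretical properties}
Let $P_{jl}$ project onto $\psi_{j1},\dots,\psi_{jl}$, with $P_{j0}=0$.

\begin{condition}\label{c3}
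The covariates and the errors are sub-Gaussian linear processes, independent of each other. Each single covariate, and the error process, has stability measure at most $\cM$. Moreover $\E\|\epsilon_t\|^2\le\omega_0$ and $c_0\le\var(Z_{tk})\le\omega_0$.
\end{condition}
\begin{condition}\label{c4}
For some integer $D\ge2$, $\omega_{jl}-\omega_{j(Dl)}\ge c_0l^{-\alpha}$ for all $j\le p$ and $l\ge1$.
\end{condition}
\begin{condition}\label{c5}
The set $S=\{j\le\bar p:\beta_j\ne0\}$ has at most $s$ elements, where $s\ge1$. For some $\kappa>1/2$, $\|(I-P_{j(l-1)})\beta_j\|_\cS\le Rl^{1/2-\kappa}$ for all $j\le p$ and $l\ge1$.
\end{condition}
\begin{condition}\label{c6}
For some $\mu\in(0,1]$ and all $v_j\in\mathbb H_j$, $\var\big(\sum_j\la v_j,X_{tj}\ra\big)\ge\mu\sum_j\var\la v_j,X_{tj}\ra$.
\end{condition}

Condition~\ref{c2} implies Condition~\ref{c4} with $D=2$ and a smaller $c_0$. Condition~\ref{c4} also holds whenever $\omega_{jl}\asymp l^{-\alpha}$, and it permits repeated eigenvalues. Condition~\ref{c5} follows from Condition 6 or 8 of FGQ, whose constants are taken to be bounded, as in their proofs. Condition~\ref{c6} is their Condition 7 or, up to constants, their Condition 9. We assume nothing about the spectrum of the response, the largest eigenvalue of the correlation operator, or the joint stability of several covariates.

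Recall that $N=\mu n/\cM$, and put
$$\rho=q^{\alpha/2}\sqrt{(q+x)/N}.$$

\begin{theorem}\label{th3}
Suppose that Conditions~\ref{c1} and \ref{c3}--\ref{c6} hold. There are constants $c,C,C_1,C_2$ with the following property. If
\begin{equation}\label{size}
\big(s+q^{\alpha/2-\alpha_0}\big)\rho\le c,
\end{equation}
$\lambda_1=C_1\rho$ and $\lambda_2=C_2(\rho+q^{1/2-\kappa})$, then with probability at least $1-e^{-x}$ we have $\wh\beta_j=0$ for every $j\notin S$, and
$$\max_{j\le p}\|\wh\beta_j-\beta_j\|_\cS+w\max_{k\le d}\|\wh\gamma_k-\gamma_k\|\le C\big(\rho+q^{1/2-\kappa}\big).$$
In particular, $\|\wh\beta-\beta\|_1\le Cs(\rho+q^{1/2-\kappa})$.
\end{theorem}

With $x\asymp\log(epq)$, this bound improves on (\ref{old}) for every $q$, and (\ref{size}) holds whenever (\ref{old}) is small. Optimizing over $q$ gives the following.

\begin{corollary}\label{cor}
Suppose that Conditions~\ref{c1} and \ref{c3}--\ref{c6} hold with
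\begin{equation}\label{kappa}
\kappa>\frac12\vee\Big(\frac{\alpha+1}2-\alpha_0\Big).
\end{equation}
Let $q=\lfloor q_*\rfloor$, where $q_*=N^{1/(\alpha+2\kappa)}\wedge(N/x)^{1/(\alpha+2\kappa-1)}$, and choose $\lambda_1,\lambda_2$ as in Theorem~\ref{th3}. If $s\,r_N(x)\le c$, then with probability at least $1-e^{-x}$ there are no false selections, and
$$\max_{j\le p}\|\wh\beta_j-\beta_j\|_\cS\le Cr_N(x),\qquad
\|\wh\beta-\beta\|_1\le Cs\,r_N(x),\qquad
\max_{k\le d}\|\wh\gamma_k-\gamma_k\|\le C\sqrt{x/N}.$$
\end{corollary}

The assumption $\kappa>\alpha/2+1$ of FGQ implies (\ref{kappa}), already with $\alpha_0=1$. If $\omega_{jl}\asymp l^{-\alpha}$, then (\ref{kappa}) allows every $\kappa>1/2$.

\begin{theorem}\label{th4}
Let $\mathbb Y=\R$, $d=0$, $2\le s\le p$, $1\le\cM\le n$ and $0<\mu\le1$, and let $c_0$ be small enough in terms of $\alpha$ and $\omega_0$. For every estimator $\wh\beta$ there is a Gaussian model satisfying Conditions~\ref{c1}--\ref{c6} under which
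$$P\Big(\|\wh\beta-\beta\|_1\ge c\,s\min\big[1,\;r_N\{\log(ep/s)\}\big]\Big)\ge\frac17.$$
\end{theorem}

\begin{remark}\rm
(a) The two bounds match. By (\ref{rate}), adding at most $CN^{1/(\alpha+2\kappa)}$ to $x$ changes $r_N(x)$ by at most a constant factor. If $s\,r_N\{\log(ep/s)\}\le1$, then $s\le N$, so $\log(ep/s)$ may be replaced by $\log(ep)$. We may likewise take $x=\log(ep)+N^{1/(\alpha+2\kappa)}$ in Corollary~\ref{cor}. Hence, under (\ref{kappa}), uniformly consistent estimation in $\ell_1$ is possible if and only if $s\,r_N\{\log(ep)\}\to0$, and this quantity is then the minimax rate.

(b) There is a phase transition at $\log p\asymp N^{1/(\alpha+2\kappa)}$. Below it, every coefficient function is estimated as accurately as if it were the only one and $N$ independent observations were available. Above it, the second term of (\ref{rate}) dominates.

(c) The scalar coefficients are estimated at the rate $\sqrt{x/N}$, whatever the smoothness of the $\beta_j$. All coefficients that exceed their error bounds are selected, with no irrepresentable condition.

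(d) The lower bound extends to a functional response by embedding $\R$ in $\mathbb Y$. For $\cM=1$ the models in its proof are serially independent, so it also applies to the lagged model with any fixed $L$.
\end{remark}

\section{Discussion}\label{sec4}
Several questions remain. The tuning parameters depend on $\alpha,\kappa,\cM$ and $\mu$, and we have not constructed an adaptive version. Theorem~\ref{th3} concerns a new estimator, and we do not know whether the group lasso of FGQ attains the same rate. We have not determined the minimax rate when (\ref{kappa}) fails, which can happen only if $\alpha_0<\alpha/2$.

Our lower bounds refer to the conditions of this paper. For $\cM>1$, Proposition~\ref{pr2} and Theorem~\ref{th4} use band-limited components, whose filters are square summable but not absolutely summable. For a functional response, FGQ use a smaller smoothness class, whose minimax rate may also depend on the spectrum of the response. Finally, all our upper bounds assume linear processes with sub-Gaussian innovations. It would be useful to have equally sharp bounds in the nonlinear setting of \citet{LQWD}.

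\appendix
\numberwithin{equation}{section}
\section{Proofs of theoretical results in Section~\ref{sec2}}
Throughout the appendices, $\int F$ means $(2\pi)^{-1}\int_{-\pi}^\pi F(\theta)d\theta$. Condition~\ref{c1} implies
\begin{equation}\label{upper}
\omega_{jl}\le\omega_0(l/2)^{-\alpha_0},
\end{equation}
as one sees by summing the eigenvalues with indices from $\lceil l/2\rceil$ to $l$.

We use Fano's inequality in the following form. Suppose that $m\ge4$ distributions all have Kullback--Leibler divergence at most $(\log m)/4$ from one fixed distribution. Then every test among them has average error probability at least $1/4$.

\subsection{Proofs of theorems}
\paragraph{Proof of Theorem~\ref{th1}.}
Replacing $V_t$ by $V_{t+h}$ and $n$ by $n-h$, we may assume $h=0$. Put $\cM_\wedge=\cM_U\wedge\cM_V$. If $\la\phi,S_U\phi\ra\le1$ and $\la\phi',S_V\phi'\ra\le1$, Lemma~\ref{lm1} gives
\begin{equation}\label{mgf}
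\E\exp\big(\lambda n\la\phi,\Delta\phi'\ra\big)\le\exp\big(CK^4\lambda^2n\cM_\wedge\big),\qquad|\lambda|\le\frac c{K^2\sqrt{\cM_U\cM_V}}.
\end{equation}

(i) By Chernoff's bound, integration of the tail and homogeneity, for $k\ge2$ and all $\phi,\phi'$,
$$\|\la\phi,\Delta\phi'\ra\|_{L_k}\le CK^2\la\phi,S_U\phi\ra^{1/2}\la\phi',S_V\phi'\ra^{1/2}b_n(k).$$
Expand $\|\Delta\|_\cS^2$ in orthonormal bases and apply Minkowski's inequality in $L_{k/2}$. This gives
$$\big\|\,\|\Delta\|_\cS\big\|_{L_k}\le CK^2(\tr S_U\tr S_V)^{1/2}b_n(k).$$
Markov's inequality with $k=x\vee2$ proves (i).

(ii) Rescale so that $\sigma_U=\sigma_V=1$. Compressing to finite-dimensional subspaces does not increase the norms or traces of $S_U$ and $S_V$, and the norms of the compressions of $\Delta$ increase to $\|\Delta\|$. So we may work in finite dimension.

Let $\Pi$ be the law of a pair $(g,g')$ of independent $N(0,I/(2\rk))$ vectors. By Markov's inequality, each of the events $\|S_U^{1/2}g\|\le1$ and $\|S_V^{1/2}g'\|\le1$ has probability at least $1/2$. For unit vectors $u,v$, let $\Pi_{u,v}$ be the law of $(u+g,v+g')$ conditional on both events. It is a product measure, has mean $(u,v)$ by symmetry, and is supported on
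$$\mathcal B=\{(\phi,\phi'):\|S_U^{1/2}\phi\|\le2,\ \|S_V^{1/2}\phi'\|\le2\}.$$
Comparing densities and using the symmetry again gives $\mathrm{KL}(\Pi_{u,v},\Pi)\le2\rk+2\log2$.

Fix $\lambda>0$ in the range of (\ref{mgf}), and put $G(\phi,\phi')=\lambda n\la\phi,\Delta\phi'\ra/4-CK^4\lambda^2n\cM_\wedge$. By (\ref{mgf}), $\E\int_{\mathcal B}e^Gd\Pi\le1$. Hence $\log\int_{\mathcal B}e^Gd\Pi\le x$ with probability at least $1-e^{-x}$. On this event Jensen's inequality gives $\int G\,d\Pi_{u,v}\le x+\mathrm{KL}(\Pi_{u,v},\Pi)$ for all $u,v$ at once. That is,
$$\lambda n\|\Delta\|/4\le CK^4\lambda^2n\cM_\wedge+y,\qquad y=x+2\rk+2\log2.$$
Take $\lambda=K^{-2}\min\{\sqrt{y/(n\cM_\wedge)},\,c/\sqrt{\cM_U\cM_V}\}$ to finish. $\square$

\paragraph{Proof of Theorem~\ref{th2}.}
Fix $j$ and $l$, drop the index $j$, and write $\nu$ for $\nu_1$. We restrict all operators to the closed span of the $\psi_k$, which contains the observations almost surely. Define $t_k$ and $T$ as in Lemma~\ref{lm2}, with $g=c_0l^{-\alpha-1}$.

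For every $k$ we have $\omega_k/t_k\le1+\omega_l/t_k$. By (\ref{upper}), this gives $\|T\Sigma T\|\le Cl^\nu$. Condition~\ref{c2} gives $t_k\ge c(|k-l|\vee1)l^{-\alpha-1}$ for $k\le2l$, and $t_k\ge cl^{-\alpha}$ for $k>2l$. Hence
$$\tr(T\Sigma T)\le2l+C\omega_ll^{\alpha+1}\log(el)+Cl^\alpha\sum_{k>2l}\omega_k\le Cl^\nu\log(el).$$
The process $TX_{tj}$ has envelope $(T\Sigma T,\cM)$, and $\log(el)\le x$. By Theorem~\ref{th1}(ii) and the assumption on $n$, with probability at least $1-e^{-3x}$,
$$\|T(\wh\Sigma-\Sigma)T\|\le Cl^\nu\sqrt{\cM x/n}\le1/4.$$
Since $n^{-1}\sum_t(\wh\zeta_{tl}-\zeta_{tl})^2=\|\wh\Sigma^{1/2}(\wh\psi_l-\psi_l)\|^2$, Lemma~\ref{lm2} gives (\ref{score}). It also gives $n^{-1}\sum_t\wh\zeta_{tl}^2=\wh\omega_l\le5\omega_l/4$, and therefore $n^{-1}\sum_t\zeta_{tl}^2\le C\omega_l$. The same conclusions hold for $Y$.

Suppressing the component indices,
$$\wh\sigma-\sigma=\frac1{n-h}\sum_t(\wh\zeta_t-\zeta_t)\wh\xi_{t+h}+\frac1{n-h}\sum_t\zeta_t(\wh\xi_{t+h}-\xi_{t+h})+\frac1{n-h}\sum_t(\zeta_t\xi_{t+h}-\sigma).$$
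Bound the first two terms by the Cauchy--Schwarz inequality and the preceding estimates. Bound the third by Theorem~\ref{th1}(i) at level $3x$. This proves (\ref{cross}). We have used at most $3pdM_1M_2\le e^{2x}$ events, so a union bound completes the proof. $\square$

\subsection{Proofs of propositions}
\paragraph{Proof of Proposition~\ref{pr1}.}
Write $m_1=\cM_U$ and $m_2=\cM_V$. Take independent Gaussian moving averages with $m_i$ equal weights $m_i^{-1/2}$. Their stability measures are $m_i$, and their $n\times n$ covariance matrices $H_i$ have entries $(1-|t-t'|/m_i)_+$.

We have $n\Delta=\sum_is_ig_ig_i'$ in law, where the $g_i,g_i'$ are independent standard normal variables and $s_1^2\ge s_2^2\ge\cdots$ are the eigenvalues of $H_1H_2$. Each row of $H_i$ has sum at least $m_i/2$, so $s_1^2\ge m_1m_2/4$ by the Perron--Frobenius theorem. Also $\sum_is_i^2\ge\tr(H_1^2)\ge nm_1/3$.

Given $(g_i)$, the variable $n\Delta$ is centered normal with variance $\sum_is_i^2g_i^2$. This variance is at least $nm_1/6$ with probability at least $c$, by the Paley--Zygmund inequality. It is at least $m_1m_2x/4$ with probability at least $ce^{-Cx}$, by considering $g_1$ alone. Use whichever of the two lower bounds is larger. The claim follows, because a standard normal variable exceeds $5\sqrt x$ with probability at least $ce^{-Cx}$. $\square$

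\paragraph{Proof of Proposition~\ref{pr2}.}
Let $\omega_k=c_1\{k^{-\alpha}+l^{-\alpha_0}I(k\le l+1)\}$. For small $c_1$ and $c_0$, this sequence satisfies Conditions~\ref{c1} and \ref{c2}. Moreover $(\omega_l-\omega_{l+1})/\omega_{l+1}\le Cl^{-\nu}$.

Let $\Gamma_0$ be the covariance of a pair $(X,Y)$ whose marginals both have eigenpairs $(\omega_k,e_k)$. Its only nonzero cross-correlation is $1/2$, between $\la X,e_{l+1}\ra$ and $\la Y,e_1\ra$. Obtain $\Gamma_1$ by rotating the eigenfunctions $e_l,e_{l+1}$ of the $X$ block through an angle $\varphi$, leaving the other blocks unchanged. The two covariances differ only on a three-dimensional block, on which the correlation matrix of $\Gamma_0$ has smallest eigenvalue $1/2$. Therefore
$$B=\Gamma_0^{-1/2}(\Gamma_1-\Gamma_0)\Gamma_0^{-1/2}\quad\text{satisfies}\quad\eta:=\|B\|_\cS\le Cl^{-\nu}\sin\varphi.$$
Choose $\sin\varphi=c\min\{1,l^\nu\sqrt{\cM\log p/n}\}$, with $c$ so small that $\eta\le1/28$.

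Take $F_0,F_1,T_0,T_1$ from Lemma~\ref{lm3}. Under $P_0$, the $p$ pairs $(X_{tj},Y_{tj})$ are independent Gaussian processes with spectral density $F_0\Gamma_0/(2\pi)$. Under $P_i$, the spectral density of pair $i$ is changed to $\{F_0\Gamma_0+F_1(\Gamma_1-\Gamma_0)\}/(2\pi)$. This is positive because $F_1\le14F_0$. The changed pair has covariance $\Gamma_1$, and stability measure at most $\cM(1+\eta)/(1-\eta)\le2\cM$.

Under $P_i$ we have $\vartheta_j=0$ for $j\ne i$, and $\vartheta_i=\frac12(\omega_{l+1}/\omega_l)^{1/2}\sin\varphi\ge c\sin\varphi$. The relative perturbation of the covariance of the whole sample is $(T_0^{-1/2}T_1T_0^{-1/2})\otimes B$, which has operator norm at most $1/2$. The Gaussian divergence is then at most its squared Hilbert--Schmidt norm, so
$$\mathrm{KL}(P_i,P_0)\le14\tr(T_0^{-1}T_1)\eta^2\le210\,n\eta^2/\cM\le(\log p)/4$$
for small $c$. Fano's inequality completes the proof. $\square$

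\subsection{Technical lemmas and their proofs}
\begin{lemma}\label{lm1}
Let $u,v$ be scalar linear processes with variances at most $1$, $F_u\le\cM_U$ and $F_v\le\cM_V$, where $\cM_U,\cM_V\ge1$. Put $\Xi=\sum_{t=1}^n(u_tv_t-\E u_tv_t)$. There are absolute constants $c,C$ such that
$$\E e^{\lambda\Xi}\le\exp\{CK^4\lambda^2n(\cM_U\wedge\cM_V)\}\qquad\text{for }|\lambda|\le c/(K^2\sqrt{\cM_U\cM_V}).$$
\end{lemma}
{\bf Proof.} Write $u_t=\sum_i\varepsilon_i(a_{t-i})$ and $v_t=\sum_i\varepsilon_i(b_{t-i})$. Let $\mathbf A:\ell_2(\mathbb Z;\mathbb G)\to\R^n$ have rows $(a_{t-i})_i$. Then $\mathbf A\mathbf A^*$ is the covariance matrix of $(u_1,\dots,u_n)$. By (\ref{basic}), $\|\mathbf A\|^2\le\cM_U$ and $\|\mathbf A\|_\cS^2\le n$. Define $\mathbf B$ from $v$ in the same way. The operator $G=\mathbf A^*\mathbf B$ satisfies
$$\|G\|^2\le\cM_U\cM_V,\qquad\|G\|_\cS^2\le n(\cM_U\wedge\cM_V).$$

Keep only the terms with $|i|\le J$, and project the coefficients onto the first $J$ basis vectors of $\mathbb G$. This increases none of the norms involved, and the truncated $\Xi$ converges to $\Xi$ in $L_1$. By Fatou's lemma it suffices to treat the truncated case. There the innovations are independent vectors $e_i$ with $\E e^{\la z,e_i\ra}\le e^{K^2\|z\|^2/2}$, and $\Xi=\Xi_1+\Xi_2$, where
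$$\Xi_1=\sum_i\big(e_i^TG_{ii}e_i-\E e_i^TG_{ii}e_i\big),\qquad\Xi_2=\sum_{i\ne i'}e_i^TG_{ii'}e_{i'}.$$

A product of two sub-Gaussian variables is sub-exponential. Hence $e_i^TG_{ii}e_i=\sum_t\la a_{t-i},e_i\ra\la b_{t-i},e_i\ra$ has $\psi_1$ norm at most $CK^2d_i$, where $d_i=\sum_{t=1}^n\|a_{t-i}\|\|b_{t-i}\|$. By the Cauchy--Schwarz inequality, $d_i\le1$ and $\sum_id_i\le n$. The standard bound for independent centered sub-exponential variables gives $\E e^{\lambda\Xi_1}\le e^{CK^4\lambda^2n}$ for $|\lambda|\le c/K^2$.

For $\Xi_2$, let $\mathcal I$ be a uniformly random subset of the indices. Then $\Xi_2$ is the average over $\mathcal I$ of $4\xi^TG'\xi'$, where $\xi=(e_i)_{i\in\mathcal I}$, $\xi'=(e_i)_{i\notin\mathcal I}$, and $G'$ is the corresponding submatrix of $G$. For fixed $\mathcal I$ the vectors $\xi,\xi'$ are independent. With $g$ a standard normal vector,
$$\E e^{y\xi^TG'\xi'}\le\E e^{K^2y^2\|G'\xi'\|^2/2}=\E e^{Ky\,g^TG'\xi'}\le\E e^{K^4y^2\|G'^Tg\|^2/2}\le e^{K^4y^2\|G\|_\cS^2}$$
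whenever $K^4y^2\|G\|^2\le1/2$. By Jensen's inequality, the same bound with $y=4\lambda$ holds for $\E e^{\lambda\Xi_2}$. Combine the two parts by the Cauchy--Schwarz inequality. $\square$

\medskip
The weighting in the next lemma is that of \citet{Wa}.

\begin{lemma}\label{lm2}
Let $\Sigma,\wh\Sigma$ be positive compact operators, where $\Sigma$ has an orthonormal eigenbasis $(\psi_k)$ with decreasing eigenvalues $(\omega_k)$. Put $E=\wh\Sigma-\Sigma$. Fix $l$, and let $0<g\le\min_{k\ne l}|\omega_k-\omega_l|$ with $g\le\omega_l$. Define $t_k=|\omega_k-\omega_l|\vee g$ and $T=\sum_kt_k^{-1/2}\psi_k\otimes\psi_k$. If $\delta=\|TET\|\le1/4$, then
$$|\wh\omega_l-\omega_l|\le\delta g,\qquad\|\wh\psi_l-\psi_l\|\le3\delta,\qquad\|\wh\Sigma^{1/2}(\wh\psi_l-\psi_l)\|^2\le13\delta^2\omega_l.$$
\end{lemma}
{\bf Proof.} We have $\Sigma-\delta T^{-2}\preceq\wh\Sigma\preceq\Sigma+\delta T^{-2}$. The diagonal entries $\omega_k\pm\delta t_k$ exceed $\omega_l+\delta g$ for $k<l$, and are below $\omega_l-\delta g$ for $k>l$. The min--max principle gives the first claim.

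Write $\wh\psi_l=a\psi_l+z$ with $z\perp\psi_l$ and $a\ge0$. For $k\ne l$,
$$(\wh\omega_l-\omega_k)\la\psi_k,z\ra=\la\psi_k,E\wh\psi_l\ra,\qquad|\wh\omega_l-\omega_k|\ge(1-\delta)t_k.$$
Hence $(1-\delta)\|T^{-1}z\|\le\|TE\wh\psi_l\|\le\delta(\sqrt g+\|T^{-1}z\|)$, and so $\|T^{-1}z\|\le2\delta\sqrt g$. It follows that
$$\|z\|\le2\delta,\qquad1-a\le4\delta^2,\qquad|\la\psi_l,Ez\ra|\le2\delta^2g.$$
The first two bounds give the second claim.

Finally, $a\wh\omega_l=\la\psi_l,\wh\Sigma\wh\psi_l\ra=a\la\psi_l,\wh\Sigma\psi_l\ra+\la\psi_l,Ez\ra$. Therefore
$$\|\wh\Sigma^{1/2}(\wh\psi_l-\psi_l)\|^2=\wh\omega_l-2a\wh\omega_l+\la\psi_l,\wh\Sigma\psi_l\ra=2\wh\omega_l(1-a)-\la\psi_l,Ez\ra/a.$$
Since $\wh\omega_l\le5\omega_l/4$ and $a\ge3/4$, this is at most $13\delta^2\omega_l$. $\square$

\begin{lemma}\label{lm3}
Let $1\le\cM\le n$ and $\varrho=(\cM-1)/(\cM+1)$. Put
$$F_0(\theta)=\frac{1-\varrho^2}{|1-\varrho e^{i\theta}|^2},\qquad F_1(\theta)=\cM\,I(|\theta|\le\pi/\cM).$$
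Let $T_i$ be the $n\times n$ covariance matrix of a process with spectral density $F_i/(2\pi)$. Then $\int F_i=1$, $F_i\le\cM$, $F_1\le14F_0$, $T_1\preceq14T_0$ and $\tr(T_0^{-1}T_1)\le15n/\cM$.
\end{lemma}
{\bf Proof.} The first two claims are immediate. We have $1-\varrho^2\ge1/\cM$. For $|\theta|\le\pi/\cM$ we also have $|1-\varrho e^{i\theta}|^2\le(1-\varrho)^2+\theta^2\le14/\cM^2$. This gives $F_1\le14F_0$, and hence $T_1\preceq14T_0$. The matrix $T_0$ belongs to a first-order autoregression, so
$$y^TT_0^{-1}y=y_1^2+(1-\varrho^2)^{-1}\sum_{t=2}^n(y_t-\varrho y_{t-1})^2.$$
Taking expectations for $y\sim N(0,T_1)$ gives $\tr(T_0^{-1}T_1)=1+(n-1)\int F_1/F_0\le1+14n/\cM$. $\square$

\section{Proofs of theoretical results in Section~\ref{sec3}}
\subsection{Proofs of theorems}
\paragraph{Proof of Theorem~\ref{th3}.}
We use at most $\bar p(\bar p+3)\le e^{2x}$ events, each failing with probability at most $e^{-3x}$, and work on their intersection. By (\ref{size}), $\cM(q+x)/n\le c^2$.

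\emph{Step 1: the marginal covariances.} Put $\tau=q^{-\alpha_0}$ and $V_j=I+\Sigma_j/\tau$ for $j\le p$. The covariance of $V_j^{-1/2}X_{tj}$ has eigenvalues at most $\tau\wedge\omega_{jl}$. Its norm is thus at most $\tau$, and its trace is at most $(1+\omega_0)q\tau$ by Condition~\ref{c1}. Theorem~\ref{th1}(ii) gives
$$\|V_j^{-1/2}(\wh\Sigma_j-\Sigma_j)V_j^{-1/2}\|\le\delta\tau,\qquad\delta=C\sqrt{\cM(q+x)/n}.$$
Here $\delta q^{\alpha/2}\le C\rho$, and $\delta\tau q^\alpha\le Cq^{\alpha/2-\alpha_0}\rho$ is small by (\ref{size}). So Lemma~\ref{lm4} applies to every $j\le p$. Its part (i) gives $\Sigma_j\preceq2\tau W_j$ for $j\le p$, and for $j>p$ we have $w^2\ge q$. Hence, for all $k\le\bar p$,
\begin{equation}\label{weights}
\|W_k^{-1/2}\|\le1,\qquad\|\Sigma_k^{1/2}W_k^{-1/2}\|\le Cq^{-1/2}.
\end{equation}

\emph{Step 2: feasibility of (\ref{inst}).} Fix $j\le p$. Take $\bU,\Psi,\Lambda$ from Lemma~\ref{lm5} with $Q=Dq$, and set
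$$A=L\bU,\qquad L=\wh P_jW_j^{1/2}\Psi\Lambda^{-1/2}.$$
Condition~\ref{c4} gives $\omega_{jQ}\ge c_0Q^{-\alpha}$. Since $W_j\preceq2V_j$, we get $\|L\|^2\le2(1/\omega_{jQ}+1/\tau)\le Cq^\alpha$. The rank of $A$ is at most $q$, so
$$\sqrt\cM\big(\|A\|_\cS+\sqrt x\|A\|\big)\le C\sqrt\cM(\sqrt q+\sqrt x)\,q^{\alpha/2}(\mu n)^{-1/2}\le C\rho.$$
By Lemma~\ref{lm5} and (\ref{weights}), for every $k$,
$$\big\|A\wt\bX_k-I(k=j)\wh P_jW_j^{1/2}P_{jQ}W_j^{-1/2}\big\|\le C\rho.$$
The operators $\wh P_j$ and $W_j$ commute, so Lemma~\ref{lm4}(ii) gives
$$\|\wh P_j-\wh P_jW_j^{1/2}P_{jQ}W_j^{-1/2}\|\le\|W_j^{1/2}\wh P_j(I-P_{jQ})\|\le C\delta\tau q^\alpha.$$
Thus $A$ satisfies (\ref{inst}) if $C_1$ is large and $c$ is small.

For $j>p$, take $Q=1$ and $A=w\var(X_{tj})^{-1/2}\bU$. Since $w\sqrt{x/N}=\rho$, Lemma~\ref{lm5} and (\ref{weights}) give $\sqrt\cM(1+\sqrt x)\|A\|\le C\rho$ and $\|A\wt\bX_k-I(k=j)\|\le C\rho$. So (\ref{inst}) is feasible for every $j$.

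\emph{Step 3: the noise.} The $A_j$ depend only on the covariates, so we may treat them as fixed. Let $(\omega_m^\epsilon,\phi_m)$ be the eigenpairs of the error covariance. By (\ref{basic}), each vector $\bE\phi_m\in\R^n$ is sub-Gaussian with variance proxy $K^2\cM\omega_m^\epsilon$.

Theorem 1 of \citet{HKZ} implies the following. If $\E e^{\la z,\xi\ra}\le e^{\sigma^2\|z\|^2/2}$ for all $z$, then $\|A\xi\|\le\sigma(\|A\|_\cS+\sqrt{2y}\|A\|)$ with probability at least $1-e^{-y}$. Hence, for $k\ge2$,
$$\big\|\,\|A_j\bE\phi_m\|\,\big\|_{L_k}\le C\sqrt{\cM\omega_m^\epsilon}\big(\|A_j\|_\cS+\sqrt k\|A_j\|\big).$$
Now $\|A_j\bE\|_\cS^2=\sum_m\|A_j\bE\phi_m\|^2$ and $\sum_m\omega_m^\epsilon\le\omega_0$. Minkowski's inequality, followed by Markov's inequality with $k=3x$, gives $\|A_j\bE\|_\cS\le C\lambda_1$ with probability at least $1-e^{-3x}$.

\emph{Step 4: the error.} Write $W_j^{1/2}\beta_j=\theta_j^0+\eta_j$, where $\theta_j^0=\wh P_jW_j^{1/2}\beta_j$. Then $\eta_j=0$ unless $j\in S$ and $j\le p$. By Lemma~\ref{lm4}(iii),
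$$\|\eta_j\|_\cS\le b:=C(\rho+q^{1/2-\kappa}).$$
Choose $c$ so that $s\lambda_1\le1/8$. Since $\wh P_j\eta_j=0$, the constraints (\ref{inst}) give
$$\Big\|A_j\Big(\bY-\sum_k\wt\bX_k\theta_k^0\Big)\Big\|_\cS=\Big\|A_j\bE+\sum_kA_j\wt\bX_k\eta_k\Big\|_\cS\le C\lambda_1+\frac b4+s\lambda_1b\le\lambda_2$$
if $C_2$ is large. So $\theta^0$ satisfies (\ref{dantzig}).

Put $\Delta_j=\wt\theta_j-\theta_j^0$ and $m=\max_j\|\Delta_j\|_\cS$. The minimality of $\wt\theta$ gives $\sum_{j\notin S}\|\Delta_j\|_\cS\le\sum_{j\in S}\|\Delta_j\|_\cS$, and hence $\sum_j\|\Delta_j\|_\cS\le2sm$. Both $\wt\theta$ and $\theta^0$ are feasible, so $\|\sum_kA_j\wt\bX_k\Delta_k\|_\cS\le2\lambda_2$. Using $\wh P_j\Delta_j=\Delta_j$ and (\ref{inst}),
$$\|\Delta_j\|_\cS\le2\lambda_2+\frac14\|\Delta_j\|_\cS+2s\lambda_1m\le2\lambda_2+\frac m2.$$
Therefore $m\le4\lambda_2$. The threshold removes every $j\notin S$, and for $j\in S$ we obtain $\|W_j^{1/2}(\wh\beta_j-\beta_j)\|_\cS\le8\lambda_2+b$. The theorem follows, because $W_j\succeq I$ for $j\le p$ and $W_j=w^2$ for $j>p$. $\square$

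\paragraph{Proof of Corollary~\ref{cor}.}
By definition, $q_*^{\alpha+2\kappa-1}(q_*\vee x)=N$ and $r_N(x)=q_*^{1/2-\kappa}$. Since $r_N(x)\le c$, we have $q_*\ge1$ and $q_*/2\le q\le q_*$. Thus $\rho\asymp q^{1/2-\kappa}\asymp r_N(x)$. By (\ref{kappa}), $q^{\alpha/2-\alpha_0}\rho$ is at most a constant times a positive power of $r_N(x)$. So (\ref{size}) holds if $s\,r_N(x)$ is small enough. Apply Theorem~\ref{th3}, and note that $\rho/w=\sqrt{x/N}$. $\square$

\paragraph{Proof of Theorem~\ref{th4}.}
Let $\Sigma$ have eigenpairs $(c_1l^{-\alpha},\psi_l)$. For small $c_1$ and $c_0$ it satisfies Conditions~\ref{c1}, \ref{c2} and \ref{c4}. Take $F_0$ and $F_1$ from Lemma~\ref{lm3}. Let $G_{ti},G_{ti}'$ be independent Gaussian processes with spectral density $F_1\Sigma/(2\pi)$, and put
$$X_{t(2i-1)}=\sqrt{1-\mu/2}\,G_{ti}+\sqrt{\mu/2}\,G_{ti}',\qquad X_{t(2i)}=\sqrt{1-\mu/2}\,G_{ti}-\sqrt{\mu/2}\,G_{ti}'.$$
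If $p$ is odd, let the last covariate be a further independent copy of $G_{t1}$. Let the errors be an independent Gaussian process with spectral density $\omega_0F_0/(2\pi)$. Conditions~\ref{c3} and \ref{c6} hold.

We consider coefficients $\beta_{2i-1}=-\beta_{2i}=b_i$, for which the regression function is $\sqrt{2\mu}\sum_i\la b_i,G_{ti}'\ra$. Conditioning on the covariates and using Lemma~\ref{lm3},
\begin{equation}\label{kl}
\mathrm{KL}(P_b,P_{b'})=\frac\mu{\omega_0}\tr(T_0^{-1}T_1)\sum_i\|\Sigma^{1/2}(b_i-b_i')\|^2\le\frac{15N}{\omega_0}\sum_i\|\Sigma^{1/2}(b_i-b_i')\|^2.
\end{equation}

Let $y=\log(ep/s)$, define $q_*$ as in Corollary~\ref{cor} with $x=y$, and put $q=16\vee\lceil q_*\rceil$. Then $Nq^{1-\alpha-2\kappa}\le q\vee y$. By the Varshamov--Gilbert bound \citep[Lemma 2.9]{Ts}, there is a set $\mathcal C\subset\{-1,1\}^q$ with at least $2^{q/8}$ elements and pairwise Hamming distances at least $q/8$.

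Form $s'=\lfloor s/2\rfloor$ disjoint groups, each containing $m=\lfloor\lfloor p/2\rfloor/s'\rfloor\ge p/(3s)$ pairs of covariates. Independently in each group, choose uniformly one pair $i$ and one $\varsigma\in\mathcal C$. Set
$$b_i=c_2q^{-\kappa}\sum_{l=1}^q\varsigma_l\psi_{q+l},$$
and let all other coefficients vanish. Condition~\ref{c5} holds for small $c_2$. Distinct choices within a group are at $\ell_1$ distance at least $a=c_2q^{1/2-\kappa}/2$.

Fix the choices in all groups but one. By (\ref{kl}), the divergences between the remaining $m|\mathcal C|\ge4$ hypotheses are at most
$$Cc_2^2Nq^{1-\alpha-2\kappa}\le Cc_2^2(q\vee y)\le\tfrac14\log(m|\mathcal C|)$$
for small $c_2$. Decode each group by the choice nearest to $\wh\beta$ on that group. By Fano's inequality, each group is decoded wrongly with probability at least $1/4$. Hence, with probability at least $1/7$, at least $s'/8$ groups are decoded wrongly. Each of them contributes at least $a/2$ to $\|\wh\beta-\beta\|_1$. The theorem follows, since $s'a\ge cs\min\{1,r_N(y)\}$. $\square$

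\subsection{Technical lemmas and their proofs}
\begin{lemma}\label{lm4}
Suppose that Conditions~\ref{c1}, \ref{c4} and \ref{c5} hold. Fix $j\le p$ and drop this index. Put $\tau=q^{-\alpha_0}$, $V=I+\Sigma/\tau$ and $E=\wh\Sigma-\Sigma$. If $\|V^{-1/2}EV^{-1/2}\|\le\delta\tau$ and $\delta\tau q^\alpha$ is below a small constant, then
\begin{enumerate}[(i)]
\item $V/2\preceq W\preceq2V$;
\item $\|W^{1/2}\wh P(I-P_{Dq})\|\le C\delta\tau q^\alpha$;
\item $\|W^{1/2}(I-\wh P)\beta\|_\cS\le C(q^{1/2-\kappa}+\delta q^{\alpha/2})$.
\end{enumerate}
\end{lemma}
{\bf Proof.} We have $\delta\le\delta\tau q^\alpha\le1/2$, $W=V+E/\tau$ and $-\delta\tau V\preceq E\preceq\delta\tau V$. This proves (i), and gives $\|V^{-1/2}EW^{-1/2}\|\le2\delta\tau$. By the min--max principle, $|\wh\omega_k-\omega_k|\le\delta(\tau+\omega_k)$. For $k\ge q$, (\ref{upper}) gives $\omega_k\le C\tau$. Thus
$$|\wh\omega_k-\omega_k|\le C\delta\tau\le c_0q^{-\alpha}/2,\qquad\wh\omega_k\le C\tau\qquad(k\ge q).$$
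In particular, $\|(I-P_{Dq})V^{1/2}\|\le C$ and $\|(I-\wh P)W^{1/2}\|\le C$.

(ii) By Condition~\ref{c4}, $\wh\omega_q-\omega_{Dq+1}\ge c_0q^{-\alpha}/2$. The operator $Z=(I-P_{Dq})\wh PW^{1/2}$ satisfies
$$Z\wh\Sigma-\Sigma Z=(I-P_{Dq})E\wh PW^{1/2}.$$
Multiply on the right by $\wh\Sigma^{-1}\wh P$, the inverse of $\wh\Sigma$ on the range of $\wh P$. Since $\|W\wh\Sigma^{-1}\wh P\|=1/\wh\omega_q+1/\tau\le C/\wh\omega_q$, we obtain
$$\|Z\|\le\frac{\omega_{Dq+1}}{\wh\omega_q}\|Z\|+\frac{C\delta\tau}{\wh\omega_q}.$$
Hence $\|Z\|\le C\delta\tau/(\wh\omega_q-\omega_{Dq+1})$. Taking adjoints gives (ii).

(iii) Let $l\le q/D$. By Condition~\ref{c4}, $\Gamma:=\omega_l-\wh\omega_{q+1}\ge c_0l^{-\alpha}/2$. The operator $Z=(I-\wh P)P_l$ satisfies $Z\Sigma-\wh\Sigma Z=-(I-\wh P)EP_l$. Multiplying on the right by $\Sigma^{-1}P_l$ gives
$$\|Z\|\le\frac{\wh\omega_{q+1}}{\omega_l}\|Z\|+\frac{C\delta\tau(1+\omega_l/\tau)^{1/2}}{\omega_l}.$$
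Since $\omega_l\le\Gamma+C\tau$, it follows that
$$\|(I-\wh P)P_l\|\le C\delta\big(\tau/\Gamma+\sqrt{\tau/\Gamma}\big)\le C\delta\big(\tau l^\alpha+l^{\alpha/2}\big).$$

Split $\beta$ into the blocks $(P_l-P_{\lfloor l/2\rfloor})\beta$, for $l=1,2,4,\dots$ not exceeding $q/D$, and a remainder. By Condition~\ref{c5}, their Hilbert--Schmidt norms are at most $Cl^{1/2-\kappa}$ and $Cq^{1/2-\kappa}$, respectively. Hence, summing over these dyadic $l$,
$$\|(I-\wh P)\beta\|_\cS\le Cq^{1/2-\kappa}+C\delta\tau\sum_ll^{\alpha+1/2-\kappa}+C\delta q^{\alpha/2}\sum_ll^{1/2-\kappa}.$$
The last sum is bounded because $\kappa>1/2$. If $\kappa<\alpha+1/2$, the middle term is at most $C(\delta\tau q^\alpha)q^{1/2-\kappa}\le Cq^{1/2-\kappa}$. Otherwise it is at most $C\delta\tau\log(2q)\le C\delta$. Finally, use $\|(I-\wh P)W^{1/2}\|\le C$. $\square$

\medskip
The next lemma constructs the decorrelating matrix. The natural candidate is built from a linear combination of all the covariates, whose stability measure may be arbitrarily large. We remove the frequencies at which its spectral density is large. These form a small set, which carries little of the variance of any single covariate.

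\begin{lemma}\label{lm5}
Suppose that Conditions~\ref{c1}, \ref{c3} and \ref{c6} hold. Fix $j\le\bar p$, $x\ge1$ and $Q\ge1$ with $\omega_{jQ}>0$ and $Q+x\le n$. Let $\Psi:\R^Q\to\mathbb H_j$ have columns $\psi_{j1},\dots,\psi_{jQ}$, and let $\Lambda=\operatorname{diag}(\omega_{j1},\dots,\omega_{jQ})$. With probability at least $1-(\bar p+1)e^{-3x}$, there is a $Q\times n$ matrix $\bU$ with $\|\bU\|\le C(\mu n)^{-1/2}$ such that, for all $k\le\bar p$ and $v\in\mathbb H_k$,
$$\big\|\bU\bX_kv-I(k=j)\Lambda^{1/2}\Psi^*v\big\|\le C\sqrt{\frac{Q+x}N}\,\big(\|v\|+\sqrt Q\,\|\Sigma_k^{1/2}v\|\big).$$
\end{lemma}
{\bf Proof.} For $z\in\R^Q$, consider the map
$$\sum_k\la v_k,X_{0k}\ra\longmapsto\la z,\Lambda^{1/2}\Psi^*v_j\ra.$$
By Condition~\ref{c6}, it is a well-defined linear functional on a subspace of $L_2(P)$, with norm at most $\mu^{-1/2}\|z\|$. The Riesz theorem gives a random vector $U_0\in\R^Q$, with entries in the closure of that subspace, such that
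$$\cov(U_0)\preceq\mu^{-1}I,\qquad\E\,U_0\la v,X_{0k}\ra=I(k=j)\Lambda^{1/2}\Psi^*v.$$
The map from a coefficient sequence in $\ell_2(\mathbb Z;\mathbb G)$ to the value of its process at time $0$ is an isometry. So $U_0$ is the value at time $0$ of a sub-Gaussian linear process $\{U_t\}$, and the same identities hold at every time.

Put $T=n/(Q+x)\ge1$ and
$$B=\Big\{\theta:\sum_{l=1}^QF_{U_l}(\theta)>T/\mu\Big\},$$
where $U_l$ is the $l$-th coordinate process. The set $B$ is symmetric about zero, and $\int I_B\le Q/T$ by Markov's inequality. Define $\{U_t'\}$ by multiplying the transfer functions $\wh a(\theta)$ of $\{U_t\}$ by $1-I_B(\theta)$. The new coefficients are real and square summable, so $\{U_t'\}$ is a sub-Gaussian linear process. Since $F_{\la z,U\ra}\le\|z\|^2\sum_lF_{U_l}$, it has envelope $(\mu^{-1}I,T)$.

By Parseval's identity and the Cauchy--Schwarz inequality, for every unit vector $z$,
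\begin{equation}\label{clip}
\big|\E\la z,U_t-U_t'\ra\la v,X_{tk}\ra\big|\le\Big(\int F_{\la z,U\ra}\Big)^{1/2}\Big(\int I_BF_{\la v,X_k\ra}\Big)^{1/2}\le\sqrt{\frac{\cM Q}{\mu T}}\,\|\Sigma_k^{1/2}v\|.
\end{equation}
Here $\cM Q/(\mu T)=Q(Q+x)/N$.

Let $\bU=n^{-1}(U_1',\dots,U_n')$. Apply Theorem~\ref{th1}(ii) with $\rk=Q$ at level $3x$. For the pair $(U',U')$, the identity $T(Q+x)/n=1$ gives
$$n\|\bU\|^2=\|\wh\Sigma_0^{U',U'}\|\le C/\mu.$$
For the pair $(U',X_k)$, where $\tr\Sigma_k\le\omega_0$, it gives
$$\|\bU\bX_k-\E\,\bU\bX_k\|\le\frac C{\sqrt\mu}\Big\{\sqrt{\frac{\cM(Q+x)}n}+\frac{\sqrt{\cM T}\,(Q+x)}n\Big\}\le C\sqrt{\frac{Q+x}N}.$$
Combine this with (\ref{clip}), and take a union bound over the $\bar p+1$ events. $\square$

\begin{thebibliography}{99}
\bibitem[Basu and Michailidis(2015)]{BM} Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. {\it Ann. Statist.} 43, 1535--1567.
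\bibitem[Cand\`es and Tao(2007)]{CT} Cand\`es, E. and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. {\it Ann. Statist.} 35, 2313--2351.
\bibitem[Chang et al.(2024)]{CCQY} Chang, J., Chen, C., Qiao, X. and Yao, Q. (2024). An autocovariance-based learning framework for high-dimensional functional time series. {\it J. Econometrics} 239. arXiv:2008.12885.
\bibitem[Chen and Sanz-Alonso(2026)]{CS} Chen, J. and Sanz-Alonso, D. (2026). Concentration inequalities for sample cross-covariances. arXiv:2605.16733.
\bibitem[Chen and Yang(2021)]{CY} Chen, X. and Yang, Y. (2021). Hanson--Wright inequality in Hilbert spaces with application to $K$-means clustering for non-Euclidean data. {\it Bernoulli} 27, 586--614.
\bibitem[Fang et al.(2022)]{FGQ} Fang, Q., Guo, S. and Qiao, X. (2022). Finite sample theory for high-dimensional functional/scalar time series with applications. {\it Electron. J. Stat.} 16, 527--591. Numbering follows arXiv:2004.07781.
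\bibitem[Guo and Qiao(2023)]{GQ} Guo, S. and Qiao, X. (2023). On consistency and sparsity for high-dimensional functional time series with application to autoregressions. {\it Bernoulli} 29, 451--472.
\bibitem[Guo et al.(2023)]{GLH} Guo, X., Li, Y. and Hsing, T. (2023). Variable selection and minimax prediction in high-dimensional functional linear models. arXiv:2310.14419.
\bibitem[Hall and Horowitz(2007)]{HH} Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. {\it Ann. Statist.} 35, 70--91.
\bibitem[Han and Li(2020)]{HL} Han, F. and Li, Y. (2020). Moment bounds for large autocovariance matrices under dependence. {\it J. Theoret. Probab.} 33. arXiv:1809.08760.
\bibitem[Hsu et al.(2012)]{HKZ} Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. {\it Electron. Commun. Probab.} 17, no. 52.
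\bibitem[Imaizumi and Kato(2018)]{IK} Imaizumi, M. and Kato, K. (2018). PCA-based estimation for functional linear regression with functional responses. {\it J. Multivariate Anal.} 163, 15--36.
\bibitem[Javanmard and Montanari(2014)]{JM} Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. {\it J. Mach. Learn. Res.} 15, 2869--2909.
\bibitem[Jirak and Wahl(2023)]{JW} Jirak, M. and Wahl, M. (2023). Relative perturbation bounds with applications to empirical covariance operators. {\it Adv. Math.} 412. arXiv:1802.02869.
\bibitem[Koltchinskii and Lounici(2017)]{KL} Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. {\it Bernoulli} 23, 110--133.
\bibitem[Li et al.(2025)]{LQWD} Li, B., Qiao, X., Wu, W. and Dette, H. (2025). Convergence of covariance and spectral density estimates for high-dimensional functional time series. arXiv:2512.13310.
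\bibitem[Lounici(2008)]{Lo} Lounici, K. (2008). Sup-norm convergence rate and sign concentration property of Lasso and Dantzig estimators. {\it Electron. J. Stat.} 2, 90--102.
\bibitem[Raskutti et al.(2012)]{RWY} Raskutti, G., Wainwright, M. J. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. {\it J. Mach. Learn. Res.} 13, 389--427.
\bibitem[Roche(2019)]{Ro} Roche, A. (2019). Lasso in infinite dimension: application to variable selection in functional multivariate linear regression. arXiv:1903.12414.
\bibitem[Rudelson and Vershynin(2013)]{RV} Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. {\it Electron. Commun. Probab.} 18, no. 82.
\bibitem[Tsybakov(2009)]{Ts} Tsybakov, A. B. (2009). {\it Introduction to Nonparametric Estimation}. Springer.
\bibitem[Wahl(2019)]{Wa} Wahl, M. (2019). On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460.
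\bibitem[Zhang and Zhang(2014)]{ZZ} Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. {\it J. R. Stat. Soc. B} 76, 217--242.
\bibitem[Zhivotovskiy(2024)]{Zh} Zhivotovskiy, N. (2024). Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. {\it Electron. J. Probab.} 29.
\end{thebibliography}
\end{document}
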